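\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GC}{\textsc{GCircuit}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\PURE}{\textsf{PURIFY}}
\newcommand{\NOT}{\textsf{NOT}}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\AND}{\textsf{AND}}
\newcommand{\NOR}{\textsf{NOR}}
\newcommand{\NAND}{\textsf{NAND}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}

\title{Tight Inapproximability for Generalized Circuits\\ with Arbitrary Multipliers and Restricted Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanellopoulos and Melissourgos recently proved that $\eps$-\GC{} has a sharp complexity threshold at $\eps=1/6$ when all multipliers lie in $[0,1]$. We remove this hypothesis and determine the threshold for every range $[0,\Lambda]$ of multipliers. It equals $1/6$ exactly when $\Lambda\le2$. It then grows, and for $\Lambda\ge\sqrt5$, including unbounded multipliers, the problem is \PPAD-complete for $\eps<(3-\sqrt5)/4\approx0.191$ and polynomial-time solvable otherwise.

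For standard multipliers, we decide which of the $512$ sets of gate types are hard for some constant $\eps$. We also find the exact threshold of every set containing the comparator and a binary Boolean gate. The positive thresholds that occur are $1/10$, $2/(11+\sqrt{33})$, $1/7$ and $1/6$.

Finally, we reduce the fraction of gates that a polynomial-time algorithm must be allowed to violate, from $1/5$ to $1/6$ for \GC{} and from $1/8$ to $1/12$ for fan-out-one \PC.
\end{abstract}

\section{Introduction}

\subparagraph{Generalized circuits and PPAD.}
A generalized circuit~\cite{CDT09} is a cyclic network of arithmetic, comparison and Boolean gates over $[0,1]$. The problem $\eps$-\GC{} asks for values that satisfy each gate up to error $\eps$, and many hardness results for approximate equilibria are derived from it. Rubinstein~\cite{Rub18} proved it \PPAD-hard for some constant $\eps$, and Deligkas, Fearnley, Hollender and Melissourgos~\cite{PC} for all $\eps<1/10$. Kanellopoulos and Melissourgos~\cite{KM} then located the threshold: the problem is hard for $\eps<1/6$ and easy for $\eps\ge1/6$.

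Their theorem concerns one particular list of gates, whereas a reduction uses whichever gates its target problem can simulate. Sometimes there are more: the game gadgets of Daskalakis, Goldberg and Papadimitriou~\cite{DGP09} multiply by any nonnegative constant, while the algorithm of~\cite{KM} assumes multipliers of at most one. Often there are fewer, and the hardness proofs of~\cite{KM} all need subtraction, comparison, a binary Boolean gate and a fourth type.

\medskip
\noindent\emph{How does the threshold depend on the gates that are available?}

\subparagraph{Allowing violated gates.}
In $(\eps,\delta)$-\GC{} and $\delta$-\PC, a $\delta$-fraction of the gates may fail. Hardness for some $\eps,\delta>0$ is the \textsf{PCP-for-PPAD} conjecture~\cite{BPR16,DFHM26}. A proof has been announced~\cite{OAI}; we do not use it. The best known algorithms need $\delta>1/5$ for \GC{} and $\delta>1/8$ for fan-out-one \PC~\cite{KM}.

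\subsection{Our contribution}

Our main theorem covers every range of multipliers. The case $\Lambda=1$ is the main theorem of~\cite{KM}.

\begin{theorem}\label{thm:main}
Let $\Lambda\in[1,\infty]$, and allow all multipliers in $[0,\Lambda]$. Then $\eps$-\GC{} is \PPAD-complete for every constant $0<\eps<\theta(\Lambda)$ and polynomial-time solvable for every constant $\eps\ge\theta(\Lambda)$, where
\[
\theta(\Lambda)=
\begin{cases}
1/6,&1\le\Lambda\le2,\\[2pt]
\dfrac{\Lambda-1}{2(\Lambda+1)},&2\le\Lambda\le\sqrt5,\\[8pt]
(3-\sqrt5)/4,&\Lambda\ge\sqrt5.
\end{cases}
\]
\end{theorem}

Thus any multiplier bound above two gives hardness beyond $1/6$, and no bound gives hardness at $(3-\sqrt5)/4$. The remaining theorems concern the standard case $\Lambda=1$. Call a set of gate types \emph{expressive} if it intersects each of
\begin{equation}\label{eq:four}
\{G_\zeta,G_\neg\},\qquad \{G_-,G_<\},\qquad \{G_+,G_-,G_\vee,G_\wedge\},\qquad \{G_\zeta,G_\times,G_-\}.
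\end{equation}

\begin{theorem}\label{thm:dichotomy}
Over an expressive gate set, $\eps$-\GC{} is \PPAD-complete for all sufficiently small constants $\eps>0$. Over any other gate set, it is polynomial-time solvable for every constant $\eps>0$. The three types $G_\zeta,G_-,G_<$ suffice for hardness at every $\eps<1/7$.
\end{theorem}

\begin{theorem}\label{thm:table}
Let $B$ be an expressive gate set containing $G_<$ and at least one of $G_\vee,G_\wedge$. Over $B$, $\eps$-\GC{} is \PPAD-complete for every constant $0<\eps<\theta_B$ and polynomial-time solvable for every constant $\eps\ge\theta_B$, where $\theta_B$ is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$B$ contains & $\theta_B$\\
\midrule
$G_-$ & $1/6$ (from~\cite{KM})\\
$G_+$, but not $G_-$ & $1/7$\\
$G_\times$, but neither $G_+$ nor $G_-$ & $2/(11+\sqrt{33})\approx0.119$\\
none of $G_\times,G_+,G_-$ & $1/10$\\
\bottomrule
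\end{tabular}
\end{center}
\end{theorem}

We also improve both results of~\cite{KM} on violated gates.

\begin{theorem}\label{thm:robust}
$(\eps,\delta)$-\GC{} is polynomial-time solvable for all constants $\eps>0$ and $\delta>1/6$. Fan-out-one $\delta$-\PC{} is polynomial-time solvable for every $\delta\ge1/12$.
\end{theorem}

\subsection{Our techniques}

\subparagraph{Hardness.}
We reduce from \PC{} and purify a value by listing comparisons that cannot all be ties. Beyond $1/6$ there is an obstacle. The constant one may receive the value $1$ while a true variable receives $1-\eps$, and a multiplier magnifies this discrepancy. We therefore build a tree of copies of the instance, in which the variables of each copy act as the constant one for its children. In some copy the discrepancy is negligible.

\subparagraph{The algorithms.}
One procedure attains all the thresholds. It starts every variable at a common value and moves a variable only when its gate is violated. For a suitable starting value and set of allowed values, a variable that has risen never falls, and one that has fallen cannot rise far. No comparator is then reversed.

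\subparagraph{Violated gates.}
For \GC, we compare the decomposition of~\cite{KM} with assignments whose values are close to $\eps$. For \PC, one violated gate can supply controlling inputs to three others, which lets us eliminate six binary gates per violation.

\subsection{Further related work}

Several ingredients come from~\cite{KM}: the \NOT{} gadget based on subtraction, the use of $G_-(x,y)\le\eps$ when $x\le y$, the idea of committing a comparator and proving that it never flips, and the decomposition framework for violated gates. Purification against two constants, which gives hardness below $1/10$, and the assignment of $\bot$ to a cycle are from~\cite{PC}. Schuldenzucker and Seuken~\cite{SS19} simulate Boolean gates by addition and comparison. They also observe that solutions are not monotone in $\eps$. Filos-Ratsikas et al.~\cite{FPA} prove hardness for two arithmetic gates. Our \PC{} algorithm is a form of the classical gate-elimination method.

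\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:hard} and~\ref{sec:alg} prove the two directions of Theorems~\ref{thm:main} and~\ref{thm:table}. Section~\ref{sec:dich} proves Theorem~\ref{thm:dichotomy}, and Section~\ref{sec:robust} proves Theorem~\ref{thm:robust}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized circuits}

Throughout, we multiply all values by $T=1/\eps$. Values then lie in $[0,T]$ and the tolerance is $1$. Put $H=T-1$. A value is \emph{low} if it is at most $1$, \emph{high} if it is at least $H$, and \emph{pure} in either case.

\begin{definition}
In a generalized circuit, each variable is the output of one gate. An \emph{arithmetic} gate is satisfied if its output is within $1$ of its \emph{target}:
\begin{gather*}
G_\zeta:\ \zeta,\qquad G_=(x):\ x,\qquad G_{\times c}(x):\ \min\{cx,T\},\\
G_+(x,y):\ \min\{x+y,T\},\qquad G_-(x,y):\ \max\{x-y,0\}.
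\end{gather*}
Here $\zeta/T\in[0,1]$ and $c\in[0,\Lambda]$ are rationals given in the input. The other gates are \emph{logical}, and are satisfied unless their output disobeys one of the following rules.
\begin{itemize}
\item $G_<(x,y)$ is forced high if $y>x+1$, and low if $x>y+1$.
\item $G_\neg$ is forced high by a low input, and low by a high input.
\item $G_\vee$ is forced high if some input is high, and low if both are low. $G_\wedge$ is dual.
\end{itemize}
\end{definition}

We take $\Lambda$ rational or infinite. We take $\eps$ rational or equal to one of the two irrational thresholds, in which case we compute in $\mathbb Q(\sqrt5)$ or $\mathbb Q(\sqrt{33})$. Every gate is satisfied by a continuous piecewise-linear function of its inputs, so membership in \PPAD{} follows from~\cite{EY10}. If $T\le2$, giving every variable the value $T/2$ is a solution, so we assume $T>2$. We write
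\[
\lambda=\min\{\max\{\Lambda,2\},\sqrt5\},\qquad T_\Lambda=\frac1{\theta(\Lambda)}=2+\frac4{\lambda-1}\in[3+\sqrt5,\,6].
\]

\subsection{\PC}

In \PC, nodes take values in $\{0,1,\bot\}$ and each is the output of one gate. A Boolean gate (\NOT, \OR, \AND, \NOR{} or \NAND) must output the correct bit whenever its inputs in $\{0,1\}$ determine that bit. A \PURE{} gate copies an input bit to both of its outputs, and on input $\bot$ at least one output must be a bit. \emph{Fan-out one} means that each node is an input of exactly one gate. A solution always exists, and finding one is \PPAD-complete for the gates \NOR{} and \PURE~\cite{PC}. Our reductions decode low values as $0$, high values as $1$, and all others as $\bot$.

\section{Hardness}\label{sec:hard}

Below, $\eta>0$ is a rational constant that is sufficiently small in terms of $T$ and the multiplier used.

\subsection{Simulating \PURE}

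Consider a gadget with input $u$. A pair $(s,t)$ of its variables is a \emph{test} if $s>t+1$ whenever $u$ is low and $t>s+1$ whenever $u$ is high, or vice versa. A test is \emph{tied} if $|s-t|\le1$.

\begin{lemma}\label{lem:tests}
Suppose that we have $G_<$ and can simulate \NOT{} and one of \OR, \AND, \NOR. If some gadget has tests that cannot all be tied, then we can simulate \NOR{} and \PURE.
\end{lemma}

\begin{proof}
De Morgan's laws give all Boolean gates. Feed each test to a comparator, in the order that copies a pure $u$. Output the \OR{} and the \AND{} of these comparators. Both outputs copy a pure input. Some test is not tied, so its comparator is high or low. Accordingly the \OR{} is high or the \AND{} is low.
\end{proof}

\subsection{Choosing the constant one}

A high variable is available as $q_0=G_\zeta$ with $\zeta=T$, or as $q_0=G_\neg(G_-(q_0,q_0))$. Let $\mathcal C(q)$ be a circuit that reads one external variable $q$, its \emph{reference}. In a given assignment, call $q$ \emph{good} if it is high and every high variable of $\mathcal C(q)$ has value at least $q-\eta$.

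\begin{lemma}\label{lem:descent}
From $\mathcal C$ and $q_0$ one can build, in polynomial time, a union of copies of $\mathcal C$ such that in every solution some copy has a good reference.
\end{lemma}

\begin{proof}
Start with $\mathcal C(q_0)$. For every variable $v$ of a copy at depth less than $\lceil1/\eta\rceil$, add a fresh child copy $\mathcal C(v)$. The size is $|\mathcal C|^{O(1/\eta)}$. If the reference of a copy is high but not good, then one of its children has a high reference that is smaller by more than $\eta$. High values lie in an interval of length $1$, so this happens fewer than $1/\eta$ times in succession.
\end{proof}

It thus suffices to simulate \PC{} assuming a good reference $q$.

\subsection{Gate sets with subtraction}

Let $T>5$. As in~\cite{KM}, $G_<(x,G_-(q,x))$ simulates \NOT. Indeed, the subtraction gives at least $T-3>2$ for low $x$, and at most $2<T-2$ for high $x$. Given $u$, create
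\[
a=\NOT(u),\qquad r=G_-(q,u).
\]
Then $u+r\ge T-2$, and $(r,u)$ is a test.

\begin{lemma}\label{lem:small}
The pairs $(G_-(u,a),a)$ and $(G_-(a,u),u)$ are tests. If both are tied, then $u,a\le2$.
\end{lemma}

\begin{proof}
If $u$ is high, then $G_-(u,a)\ge T-3>a+1$. If $u$ is low, then $G_-(u,a)\le1<a-1$. The other pair is symmetric. Now suppose that both are tied and, by symmetry, that $u\le a$. Then $G_-(u,a)\le1$, so $a\le2$.
\end{proof}

\begin{proposition}\label{prop:hardmult}
With multipliers in $[0,\Lambda]$, the problem is \PPAD-hard for $T>T_\Lambda$.
\end{proposition}

\begin{proof}
For $\Lambda\le2$ we have $T_\Lambda=6$, and the claim is in~\cite{KM}. Otherwise fix a rational $c\in(3/2,\lambda]$ with $(c-1)(T-2)>4$. Since $c\le\sqrt5<T-3$, we may assume $c(1+\eta)<T-3$. To the tests of Lemma~\ref{lem:small} add
\begin{equation}\label{eq:multtests}
(G_{\times c}(u),a),\qquad (G_{\times c}(a),u),\qquad (G_{\times c}(r),u).
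\end{equation}
We check that each pair $(G_{\times c}(y),p)$ here is a test. Let $u$ be pure. If $p$ is low, then $y\ge T-3>2$, so $G_{\times c}(y)>2\ge p+1$. If $p$ is high, then $y\le1+\eta$; for $y=r$ this holds because $q$ is good. Hence $G_{\times c}(y)<T-2\le p-1$.

Suppose that all five tests are tied, and let $y$ be the largest of $u,a,r$. Then $y\ge(T-2)/2$, so $(c-1)y>2$. By Lemma~\ref{lem:small}, the partner $p$ of $y$ in~\eqref{eq:multtests} satisfies $p\le\min\{y,2\}$. Therefore
\[
G_{\times c}(y)\ge\min\{cy,T\}-1>\min\{y,2\}+1\ge p+1,
\]
a contradiction. Lemmas~\ref{lem:tests} and~\ref{lem:descent} complete the reduction.
\end{proof}

\begin{proposition}\label{prop:three}
Over $\{G_\zeta,G_-,G_<\}$, the problem is \PPAD-hard for $T>7$.
\end{proposition}

\begin{proof}
Let $d=G_-(\NOT(x),y)$ and $e=G_-(q,d)$. We claim that $G_<(e,d)$ simulates $\NOR(x,y)$. If $x,y$ are low, then $d\ge T-3$. Since $q$ is good, also $d\ge q-2-\eta$, so $e\le3+\eta<d-1$. If $x$ or $y$ is high, then $d\le2$ and $e\ge T-4>d+1$.

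For \PURE, use $(r,u)$ and the tests of Lemma~\ref{lem:small}. If the latter are tied, then $u\le2$ and $r\ge T-4>u+1$.
\end{proof}

\subsection{Gate sets without subtraction}

Suppose that the gate set contains $G_<$, and contains either $G_\zeta$ or both $G_\neg$ and $G_\times$. We may assume that for each rational $\zeta\in[0,H]$ some variable is within $1+\eta$ of $\zeta$. With $G_\zeta$ this is clear. Otherwise $q=G_\neg(G_{\times0}(q))$ is high. For each $\hat q$ in an $\eta$-grid of $[H,T]$, make a separate copy of the reduction that uses $G_{\times\zeta/\hat q}(q)$ for $\zeta$. The copy with $\hat q$ nearest to $q$ has the required constants.

Let $T>7$. Taking $\zeta=3+2\eta$ and $\zeta=T-3-2\eta$ gives variables with
\[
2<k_1\le4+3\eta,\qquad T-4-3\eta\le k_2<T-2 .
\]
Both lie in $(2,T-2)$, so $G_<(x,k_1)$ simulates \NOT. With $a=\NOT(u)$, the four pairs $(u,k_i)$ and $(a,k_i)$ are tests. If they are all tied, then
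\begin{equation}\label{eq:window}
T-5-3\eta\le u,a\le5+3\eta .
\end{equation}

\begin{proposition}\label{prop:hardnosub}
If such a gate set simulates one of \OR, \AND, \NOR, then it is \PPAD-hard in each of these cases:
(i) $T>10$; (ii) it contains $G_\times$ and $T>(11+\sqrt{33})/2$; (iii) it contains $G_+$ and $T>7$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tests}, it suffices to add tests that cannot be tied under~\eqref{eq:window}. In case (i), \eqref{eq:window} is already impossible.

In case (ii) we have $(T-4)(T-5)>2(T-1)$. Hence some rational $c$ slightly above $3/(T-1)$ satisfies $(1-c)(T-5-3\eta)>2$. The gate $G_{\times c}$ sends high values above $2$ and low values to at most $2$. So $(G_{\times c}(u),a)$ and $(G_{\times c}(a),u)$ are tests. If, say, $u\le a$, then $G_{\times c}(u)\le ca+1<a-1$.

In case (iii), let $P(y)=G_+(G_+(y,y),y)$. For low $y$ we have $P(y)\le5<T-2$, and for $y\ge1$ we have $P(y)\ge\min\{3y-2,H\}$. So $(P(u),a)$ and $(P(a),u)$ are tests. If, say, $u\ge a$, then \eqref{eq:window} gives $3/2<u<T-2$. Thus $P(u)>u+1\ge a+1$.
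\end{proof}

An expressive set without $G_-$ satisfies the assumptions of this subsection. Proposition~\ref{prop:hardnosub} therefore gives hardness in the last three rows of Theorem~\ref{thm:table}. The first row is~\cite[Section~3 and Appendix~A]{KM}.

\section{Polynomial-time algorithms at the thresholds}\label{sec:alg}

\subsection{The repair algorithm}

The algorithm has two parameters: a starting value $m\in(1,H)$ and a finite \emph{menu} $\M\subseteq[1,H]$. The menu contains $1,m,H$, and its consecutive elements differ by at most $2$.

\begin{quote}
Give every variable the value $m$. While some gate is violated, repair it. A logical gate is repaired by setting its output to $1$ or $H$, whichever is forced. An arithmetic gate is repaired by moving its output one step along $\M$ towards its target.
\end{quote}

Only termination needs proof. An upward step from $z$ requires a target $t>z+1$ and ends below $t+1$. Downward steps are symmetric. In particular, the output of a constant gate moves in one direction only. We will maintain the following invariants, together with a third that depends on the menu.
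\begin{itemize}
\item[(I1)] A value above $m$ never decreases.
\item[(I2)] Every logical gate is repaired at most once.
\end{itemize}
The invariants are proved simultaneously by induction on the steps. In checking a step we may therefore apply them to the earlier history of the inputs. We write $t$ for a gate's target at a given moment and $t'$ for its target at that or any later moment. We regard $G_=$ as $G_{\times1}$.

\subsection{Circuits with addition or subtraction}

The next lemma explains the formula for $\theta(\Lambda)$.

\begin{lemma}\label{lem:wc}
Let $4<T\le T_\Lambda$ and $m=(T-2)/2$. For $c\in[0,\Lambda]$, let $w_c$ be the largest element of $[m,m+1]\cup[2m,2m+1]$ that is at most $\max\{m,c+1\}$. Then $\min\{cm,T\}\le w_c+1$.
\end{lemma}

\begin{proof}
We have $1<m\le2/(\lambda-1)\le2$. The claim is immediate if $c+1\le m$ or $c\ge2m$. Otherwise, either $w_c=c+1$ and we need $c(m-1)\le2$, or $w_c=m+1$ with $c<2m-1$ and we need $cm\le m+2$.

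If $\Lambda\le\sqrt5$, then $c\le\lambda$, which gives $cm\le m+2$. Hence also $c(m-1)\le(m+2)(m-1)/m\le2$. If $\Lambda>\sqrt5$, then $m\le(1+\sqrt5)/2$, so $m^2\le m+1$. This gives both $2m(m-1)\le2$ and $(2m-1)m\le m+2$.
\end{proof}

\begin{proposition}\label{prop:algA}
A solution can be found in polynomial time if
(a) $4<T\le T_\Lambda$, or (b) $T=7$, $\Lambda=1$ and there is no $G_-$ gate.
\end{proposition}

\begin{proof}
In case (b), take $m=2$ and $\M=\{1,2,3,5,6\}$. In case (a), take $m=(T-2)/2$. Let $\M$ consist of $1,m,m+1,T-2,H$, the numbers $w_c$ for the multipliers in the circuit, and $v-2$ for each of these values $v$ that exceeds $m+2$. In both cases
\[
1<m\le2,\qquad m+1<2m\le T-2,\qquad \M\subseteq\{1\}\cup[m,m+1]\cup[T-2,H].
\]
The third invariant is as follows.
\begin{itemize}
\item[(I3)] A variable that has had the value $1$ never afterwards exceeds $m+1$.
\end{itemize}

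\noindent\emph{Logical gates.}
A high input stays high, and a low input never becomes high. So a Boolean gate forced one way is never forced the other way. For a comparator, suppose that its inputs satisfy $x>y+1$ at some moment. If $x\ge T-2$, then $y\le H\le x+1$ from then on. Otherwise $x\le m+1$, so $y=1$ and $x>m$. Then $y\le m+1<x+1$ from then on. This proves (I2), and hence (I1) and (I3) for logical outputs.

\smallskip\noindent\emph{Invariant (I1) for arithmetic gates.}
A step ending above $m$ requires $t>m+1$. It suffices to find $w\in\M$ with
\[
t-1\le w\le t'+1\quad\text{for all later targets }t'.
\]
The step then ends at a value at most $w$, from which no downward step is ever triggered.
\begin{itemize}
\item For a constant gate, or $G_{\times c}(x)$ with $x\ne m$, we have $t'\ge t$. Take any menu value within $1$ of $t$.
\item For $G_{\times c}(x)$ with $x=m$, we have $c>1$, so we are in case (a). Take $w=w_c$. Lemma~\ref{lem:wc} gives $w_c\ge t-1>m$. Hence $w_c\le\min\{c+1,H\}\le t'+1$.
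\item For $G_-(x,y)$, the inequality $x-y>m+1=H-m$ implies $y=1$ and $x>m+2$. By (I1) and (I3), $t'\ge x-(m+1)\ge x-3$. Take $w=x-2$.
\item For $G_+$, always $t'\ge2$, so if $t\le m+2$ take $w=m+1$. If $m+2<t\le T-1$, then an input exceeds $m$. This gives $t'\ge m+1\ge T-3$ in case (a) and $t'\ge4=T-3$ in case (b), so take $w=T-2$. If $t>T-1$, then either both inputs exceed $m$, or one exceeds $m+1$ and so is at least $T-2$. Either way $t'\ge T-1$, so take $w=H$.
\end{itemize}

\noindent\emph{Invariant (I3) for arithmetic gates.}
A step from $m$ to $1$ requires $t<m-1\le1$, so $G_+$ never takes it. A constant gate never turns back. The target of $G_-$ is at most $2m\le m+2$, so its output never exceeds $m+1$. Suppose that $G_{\times c}(x)$ takes the step. If $x=1$, then $c<1$ and $t'\le m+1$ by (I3). If $x\ge m$, then $c<1/2$ and $t'\le H/2\le m+1$. So its output never rises above $m$.

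\smallskip\noindent\emph{Termination.}
By (I1), it remains to bound the steps between $1$ and $m$. A step up from $1$ requires $t>2$. If $G_{\times c}(x)$ steps down and later up, then $x$ has more than doubled. So $x>m$, and the target never decreases again. If $G_-(x,y)$ steps up, then $x>3$, so $x\ge2m$ permanently. A subsequent step down requires $y>m+1$. Then $y\ge2m$ permanently, and $t'\le1$. Hence each variable makes at most $|\M|+3$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:hardmult} and~\ref{prop:algA}, only $2<T\le4$ remains. We use the values $1,m,H$, with $m$ slightly above $1$. Now $1$ is a valid output for targets in $[0,2]$, and $H$ is valid for targets in $[2,T]$. So we may fix $G_-$ to $1$, $G_+$ to $H$, and each constant gate to one of the two. Fix $G_{\times c}$ to $H$ if $c\ge T-2$, and otherwise to $1$ if $cH\le2$.

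Every other multiplier has $0<c<2$. Choose $m<\min\{2,H\}$ so that $|c-1|m\le1$ for all of them. Copying the input then satisfies these gates on each of the three values. Identify their outputs with their inputs, giving the value $m$ to any cycle of copies. Start the logical outputs at $m$ and repair logical gates. A forced comparator has an input equal to $H$. By induction, the values $1$ and $H$ are therefore permanent, and each gate is repaired at most once.
\end{proof}

\subsection{Circuits with neither addition nor subtraction}

\begin{proposition}\label{prop:algB}
Let $\Lambda=1$, and suppose that there are no $G_+$ or $G_-$ gates. A solution can be found in polynomial time if (a) $8<T\le(11+\sqrt{33})/2$, or (b) $T=10$ and there is no $G_\times$ gate other than copies.
\end{proposition}

\begin{proof}
Take $m=T-5$ and $\M=\{1,2,m-1,m,m+1,m+3,m+4\}$. The third invariant is now as follows.
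\begin{itemize}
\item[(I3$'$)] A variable that has had a value at most $2$ never afterwards exceeds $2$. One that has had the value $m-1$ never afterwards exceeds $m+1$.
\end{itemize}
Boolean gates are handled as before. If comparator inputs satisfy $x>y+1$, then $x\ge m+3$, or $y\le2$, or $(x,y)=(m+1,m-1)$. In each case $y\le x+1$ from then on. This proves (I2).

Consider $G_{\times c}(x)$. A step ending above $m$ requires $x>m$, after which the target never decreases. This gives (I1). For (I3$'$), consider a downward step. In case (b) it requires $x\le2$, so $t'\le2$ and we are done. In case (a) we have $3<m<4$ and $(m-2)(m+4)\le3m$. If $x\le2$, then again $t'\le2$. Otherwise $x$ can later grow by a factor of at most $(m+4)/m$; for $x=m-1$ this follows from (I3$'$). A step from $m$ to $m-1$ thus gives
\[
t'<(m-1)(m+4)/m<m+2,
\]
so the output never passes $m+1$. A step from $m-1$ to $2$ gives
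\[
t'<(m-2)(m+4)/m\le3,
\]
so the output never passes $2$.

Finally, no variable steps down after stepping up. An upward step from at least $m-1$ requires $x>m$. An upward step from $1$ requires $x>2$, and that $x$ has more than doubled since the step down to $1$. By (I3$'$) it was then at least $m-1$, so now $x>m$. In both cases the target never decreases again.
\end{proof}

\subsection{Larger tolerances}

An $\eps$-solution need not be a solution for a larger tolerance~\cite{SS19}, but it can be converted into one. For this lemma only, values are unscaled.

\begin{lemma}\label{lem:affine}
Let $\Lambda=1$, $\eps<\eps'<1/2$ and $\rho=(1-2\eps')/(1-2\eps)$. The map $x\mapsto\rho x+(1-\rho)/2$ sends $\eps$-solutions to $\eps'$-solutions.
\end{lemma}

\begin{proof}
The map is increasing and sends $\eps,1-\eps$ to $\eps',1-\eps'$, so it preserves being low or high. It shrinks differences, so it forces no new comparator. For each arithmetic gate, an old target $t$ becomes a target in $[\rho t,\rho t+1-\rho]$. The new error is thus at most $\rho\eps+(1-\rho)/2=\eps'$.
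\end{proof}

Propositions~\ref{prop:algA} and~\ref{prop:algB} and Lemma~\ref{lem:affine} give all the algorithms claimed in Theorem~\ref{thm:table}, which completes its proof.

\section{Which gate sets are hard}\label{sec:dich}

We now prove Theorem~\ref{thm:dichotomy}. Its last sentence is Proposition~\ref{prop:three}.

\subsection{Expressive gate sets}

Suppose first that the set contains $G_-$, so that we have a high variable $q$. Then $G_-(q,x)$ computes $T-x$ with error at most $2$, and $G_-(q,G_-(G_-(q,x),y))$ computes $\min\{x+y,T\}$ with error at most $5$. Circuits with only these two operations are \PPAD-hard for some constant tolerance~\cite[Proposition~5.3]{FPA}, so we are done.

Otherwise Proposition~\ref{prop:hardnosub}(i) applies once we have a binary Boolean gate. If $G_\vee$ and $G_\wedge$ are absent, then $G_+$ is present. For $T>9$, a constant $k$ approximating $(T+1)/2$ lies in $(4,T-3)$, and $G_<(G_+(x,y),k)$ simulates \NOR.

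\subsection{The remaining gate sets}

We give an algorithm for circuits that avoid each of the four sets in~\eqref{eq:four}.

\subparagraph{No $G_\zeta$ or $G_\neg$.} The all-zero assignment is a solution.

\subparagraph{No $G_-$ or $G_<$.}
Call $G_\zeta$ with $\zeta=0$ and $G_{\times0}$ \emph{null}, and give their outputs the value $1$. Regard null outputs as false and all other arithmetic outputs as true. Starting from $\bot$, propagate the forced values through the Boolean gates, and encode $0,\bot,1$ as $1,T/2,H$. These gates are satisfied provided that no non-null arithmetic output is low.

Start the non-null arithmetic outputs at $1+\eta$, where $0<\eta\le1$ is at most every positive parameter $\zeta,c$ of the circuit. No output then exceeds its target by more than $1$. While some output is more than $1$ below its target, increase it by $1$. Targets never decrease, so this ends in a solution after at most $T$ increases per variable.

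\subparagraph{No $G_\zeta$, $G_\times$ or $G_-$.}
Logical outputs take values in $\{1,1+\eta,H\}$, initially $1+\eta$, and determine the arithmetic outputs as follows. Assign $H$ to each arithmetic output that is reachable, through arithmetic gates, from a logical output of value $H$ or from a cycle of arithmetic gates. The other arithmetic gates are acyclic. Evaluate them as $G_=(x)=x+\eta$ and $G_+(x,y)=x+y-1+\eta$. For $N$ gates and $\eta=2^{-N-2}\min\{1,T-2\}$, these outputs lie strictly between $1$ and $\min\{2,H\}$. All arithmetic gates are satisfied.

Repair the logical gates one at a time, recomputing the arithmetic outputs after each repair. A forced comparator has an input equal to $H$. By induction, the values $1$ and $H$ are permanent, so each gate is repaired at most once.

\subparagraph{No $G_+$, $G_-$, $G_\vee$ or $G_\wedge$.}
Replace $G_\neg(x)$ by $G_<(x,T/2)$. We find an exact solution, in which arithmetic gates have no error and comparators with unequal inputs output $0$ or $T$.

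We maintain a set of \emph{active} comparators, initially all of them. Each variable is expressed either as a constant or as $cz$, where $0<c\le1$ and $z$ is the output of an active comparator. These expressions arise by substituting equations of the form $x=cy$. Whenever such equations form a cycle, we set its variables to $0$.

Suppose that an active comparator compares two constants, or compares $cz$ with a constant exceeding $cT$. Then we fix its output and deactivate it. Otherwise every active comparator has an input $cz$ whose range $[0,cT]$ contains the range of its other input. Following these inputs backwards gives a cycle $z_1,\dots,z_\ell$, in which $z_{i+1}$ compares $c_iz_i$ with an expression $s_i$. Impose the equations $z_i=s_i/c_i$ and deactivate the cycle. Each right-hand side is a constant in $[0,T]$, or a multiple of an active output by a factor of at most $1$. Each comparator on the cycle now has equal inputs, so it is satisfied by any output.

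Every round deactivates a comparator. Every equation used is either an original arithmetic gate or the equality of the two inputs of a comparator. The coefficients are products along paths in a forest of these equations, so they have polynomial bit length. \qed

\section{Allowing violated gates}\label{sec:robust}

\subsection{Generalized circuits}

We use the decomposition theorem of~\cite[Section~5]{KM}. Consider an $n$-vertex simple digraph of maximum in-degree two, with $n_2$ vertices of in-degree two. For every integer $k\ge1$, one can delete in polynomial time at most $n_2/4+4n/(k+1)$ vertices so that all strong components have size at most $k$.

By Theorem~\ref{thm:main} we may assume $T>6$. Let the circuit have $N$ gates. Call a variable a \emph{difference} if it is the output of a $G_-$ gate. Let $F$ consist of the following gates, each with a \emph{preset} output:
\begin{itemize}
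\item constant gates, preset to $\min\{\zeta,T-\frac12\}$, and gates $G_{\times0}$, preset to $0$;
\item $G_+$ gates on a cycle of $G_+$ gates, and $G_\neg$ gates reading a difference, preset to $T-\frac12$;
\item $G_\wedge$ gates with at least one input a difference, and $G_\vee$ gates with both inputs differences, preset to $0$.
\end{itemize}
The presets satisfy all of $F$ as long as no difference is high. Let $U$ be the set of gates outside $F$ that read an output of $F$. We construct three assignments.

\subparagraph{Violating only $F$.}
Give every difference the value $1$. The $G_+$ gates outside $F$ are acyclic; evaluate them as $x+y-1+\eta$. Give all other variables the value $1+\eta$. Here $\eta=2^{-N-2}c_0$, where $c_0$ is the least positive multiplier, or $1$ if there is none. All values lie in $[1,2]$, and only differences are low. Hence no logical gate outside $F$ is forced, and every arithmetic gate outside $F$ is satisfied.

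\subparagraph{Violating only $U$.}
Take the previous assignment and change the outputs of $F$ to their presets.

\subparagraph{The decomposition assignment.}
Use the presets on $F$, and decompose the dependency digraph of the other gates. It has $n_2\le N-|F|-|U|$. For any constant $\tau>0$, we can delete at most $n_2/4+\tau N$ vertices and leave strong components of constant size. Set the deleted variables to $0$. Solve the components in topological order, keeping all values at most $T-\frac12$ and all differences at most $T-\frac54<H$.

To see that a component can be solved in this way, choose a Lipschitz function for each gate. For an arithmetic gate it is the target. For a logical gate it equals $0$ or $T$ whenever the output is forced low or high. Truncate these functions at the stated bounds. This changes a target by at most $\frac34$, and a forced value by at most $\frac12$. By Brouwer's theorem the resulting map has a fixed point. Rounding it down to a fine enough constant grid adds error at most $\frac14$. Exhaustive search on that grid therefore succeeds, and only deleted gates are violated.

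\medskip
If the best of the three assignments violates $v$ gates, then
\[
6v\le4\left(\tfrac{n_2}4+\tau N\right)+|F|+|U|\le(1+4\tau)N .
\]
Taking $\tau$ small proves the first part of Theorem~\ref{thm:robust}.

\subsection{Fan-out-one \PC}

Counting inputs and outputs shows that there are as many binary (two-input) gates as \PURE{} gates. So at most half of the gates are binary, as noted in~\cite{KM}. It suffices to violate at most one gate for every six binary gates.

\subparagraph{Simplification.}
We gradually fix the values of nodes and discard the gates producing them. The following steps violate nothing.
\begin{itemize}
\item If a one-input gate reads a fixed node, fix its outputs in a valid way.
\item Suppose that a binary gate reads a fixed node whose value is $\bot$ or is \emph{controlling}, meaning $1$ for \OR{} and \NOR{} and $0$ for \AND{} and \NAND. Fix the output to the bit that a controlling input forces. This is valid whatever the other input is.
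\item If a binary gate reads the non-controlling bit, replace it by the equivalent copy or negation of its other input.
\item On a cycle of one-input gates, fix the nodes of the cycle to $\bot$ and the remaining \PURE{} outputs to $0$.
\end{itemize}

Let $D$ be the multidigraph on the binary gates with an arc for each connecting path of one-input gates. When no step applies, every vertex has in-degree two. Let $\Gamma$ be a strong component with no entering arc. If $|\Gamma|\le11$, then $\Gamma$ and the trees of one-input gates below it form a \PC{} instance, which has a solution. We find one by enumerating the input and output values of the gates of $\Gamma$ and using dynamic programming on the trees.

Let $\Phi$ be the number of binary gates in strong components of size at least $12$. No step creates a new path between gates, so $\Phi$ never increases. The following lemma thus completes the proof of Theorem~\ref{thm:robust}.

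\begin{lemma}
If $|\Gamma|\ge12$, then for some $j\ge1$ we can violate $j$ gates and decrease $\Phi$ by at least $6j$.
\end{lemma}

\begin{proof}
All arcs and neighbors are taken within $\Gamma$. To \emph{sacrifice} a gate $y$, discard it and fix its output to $\bot$. We can then fix the outputs of any three out-neighbors of $y$. Indeed, at each \PURE{} gate reached by $\bot$, one output leads to at most one of the three chosen input positions. Give that output the bit that is controlling on arrival, and give the other output $\bot$.

Call $Z\subseteq\Gamma$ a \emph{block} if one sacrifice lets us fix the output of every gate of $Z$ that has an out-neighbor outside $Z$. Afterwards those out-neighbors are no longer binary, and the surviving gates of $Z$ have their strong components inside $Z$. So if $|Z|\le6$, both $Z$ and its out-neighbors cease to count in $\Phi$. We obtain blocks by three rules, applied to sets of size at most four.
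\begin{enumerate}
\item If all arcs leaving $Z$ start at $y$, then $Z$ together with up to three out-neighbors of $y$ is a block.
\item If $Z$ has exactly one outside out-neighbor $w$, then some block has size $|Z|+2$. This is rule~1 for $Z\cup\{w\}$, since $\Gamma$ is strongly connected.
\item A vertex that receives both its arcs from a block can be added to that block.
\end{enumerate}
A block of size four suffices: either it has two outside out-neighbors, or rule~2 gives a block of size six. Assume that there is no block of size four.

By rule~1, no vertex has three out-neighbors other than itself. Suppose that $x$ has only one, say $w$. Then $\{x,w\}$ extends to a block of size four, by rule~1 if $w$ has two out-neighbors outside it and by rule~2 otherwise. So every vertex has exactly two. As there are $2|\Gamma|$ arcs, $\Gamma$ is simple and all its out-degrees are two.

For $x$ with out-neighbors $a,b$, the set $Z_x=\{x,a,b\}$ is a block. If it has three outside out-neighbors, we are done. Otherwise, by rules~1 and~3, at most two arcs leave it, and they do not all start at one vertex. We may therefore assume that, for every $x$,
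\begin{equation}\label{eq:inside}
\text{each of the two out-neighbors of $x$ has exactly one out-neighbor in $Z_x$.}
\end{equation}

Suppose that $b\to a$, so the in-neighbors of $a$ are $x$ and $b$. Let $c$ be the out-neighbor of $a$ outside $Z_x$. By~\eqref{eq:inside} for $Z_a$, the vertex $c$ points to the other out-neighbor of $a$. That vertex cannot be $b$, which would then have the three in-neighbors $x,a,c$. Hence $a\to x$ and $c\to x$. Now~\eqref{eq:inside} for $Z_b$ gives first $b\to c$ and then $c\to b$. No arc leaves $\{x,a,b,c\}$, contradicting $|\Gamma|\ge12$.

Thus $b\to x$, and likewise $a\to x$. Since this holds for every $x$, the component is a bidirected cycle. Sacrificing $\lceil|\Gamma|/12\rceil\le|\Gamma|/6$ evenly spaced gates leaves strong components of size at most $11$, and decreases $\Phi$ by at least $|\Gamma|$.
\end{proof}

\section{Conclusions}

The threshold of $\eps$-\GC{} is now known for every range of multipliers. For standard multipliers, it is also known for every gate set containing a comparator and a binary Boolean gate.

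Our results fall short of a threshold for every gate set. For the other expressive sets we prove that hardness holds for small $\eps$, but we do not locate the transition. For $\{G_\zeta,G_-,G_<\}$, for example, the range $1/7\le\eps<1/6$ is open. We also have no lower bounds matching the fractions $1/6$ and $1/12$ of Theorem~\ref{thm:robust}.

\end{document}
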